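\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\s}{\sigma}
\newcommand{\co}{\mathcal O}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Minimal length elements in cuspidal classes]{Minimal length elements in cuspidal classes: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorem of Geck, Kim, Pfeiffer and He on cuspidal twisted conjugacy classes of finite Coxeter groups. The assertions about cyclic shifts follow by applying a large power of one linear map to a line segment, with no induction on the group and no length formula. The separation of cuspidal classes by their invariants is proved without tables or a computer. We also give a short deduction of He's theorem on double cosets.
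\end{abstract}
\maketitle

\section*{Introduction}

\subsection{} Let $W$ be a finite Coxeter group with a diagram automorphism $\s$. The main theorem of \cite{He}, Theorem 7.5 there, makes three assertions about $\s$-conjugacy classes. We state them precisely in Theorem \ref{main}. Roughly:

(P1) an element of full support that cyclic shifts cannot shorten is cuspidal and has minimal length in its class;

(P2) cyclic shifts connect all the minimal length elements of a cuspidal class;

(P3) a cuspidal class is determined by its characteristic polynomial and by the numbers of generators of each kind in a minimal length element.

The case $\s=1$ is \cite[3.2.7]{GP2}. The theorems of \cite{GP1} and \cite{GKP} on arbitrary classes follow from (P1) and (P2).

\subsection{} The proof in \cite{He} computes with reduced words in the classical types and relies on the machine calculations of \cite{GP2} and \cite{GKP} in the exceptional types. He and Nie \cite{HN} later proved (P1) and (P2) uniformly, and Malten \cite{Mal} extended their method. The proof in \cite{HN} is the simplest we know of. It follows a gradient flow to a chamber touching an eigenspace, proves length formulas for such chambers, passes by induction to the stabilizer of the eigenspace, and then connects chambers along the eigenspace. For (P3) in the exceptional types, the only proof we know of is to inspect the lists of classes.

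\subsection{} Our proof of (P1) and (P2) takes two chambers, joins them by a generic segment, and applies a large power of $T=2+w\s$. The endpoints move by cyclic shifts. A trigonometric identity shows that the length is constant along the resulting segment. So the two endpoints are compared directly, and we never need to know the minimal length or to pass to a smaller group.

The description of a class by chambers, the role of the smallest rotation angle, and the idea of reading a change of length at a point of a wall are taken from \cite{HN}. Realizing cyclic shifts by moving from $v$ towards $wv$ is an idea used by Marquis \cite{Mar}; it is a form of Birkhoff's curve shortening. The step we believe to be new is the proof of Proposition \ref{key}.

\subsection{} As printed in \cite{He}, (P3) lacks an irreducibility hypothesis and fails for some products. We give a counterexample and prove the corrected statement. This part does go through the types of irreducible groups, but it uses no list of conjugacy classes. Its tools are classical: quaternions in rank four \cite{CS}, and in type $E$ the reflection subgroups of maximal rank, which also underlie Carter's classification \cite{Ca}, and Springer's conjugacy theorem for regular elements \cite{Sp}.

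\subsection{} Section 1 contains the definitions and the statement. Section 2 proves (P1) and (P2), and section 3 proves (P3). In section 4, which does not depend on section 3, we recover the results on arbitrary classes and on double cosets. We do not discuss good elements. Standard facts on chambers, root systems and alcoves are used as in \cite{Bo}, whose numbering of the diagrams we follow.

\section{Cyclic shifts}

\subsection{}\label{defs} Let $W$ be a Coxeter group with finite set of simple reflections $I$ and length function $l$. Let $\s$ be an automorphism with $\s(I)=I$. The $\s$-conjugacy class of $w$ is $\co=\{xw\s(x)^{-1};\ x\in W\}$, and $\co_{\min}$ is its set of shortest elements.

Write $w\to w'$ if $w'$ is reached from $w$ by steps $y\mapsto sy\s(s)$, $s\in I$, none of which increases the length. Write $w\approx w'$ if in addition $l(w)=l(w')$. This is an equivalence relation, with classes $\Cyc_\s(w)$. We call $w$, or $\Cyc_\s(w)$, {\it terminal} if $w\to w'$ implies $w\approx w'$. Elements of $\co_{\min}$ are terminal, and every $w$ satisfies $w\to w'$ for some terminal $w'$.

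{\it Strong conjugacy} $\sim$ is the equivalence relation generated by the pairs $w$, $xw\s(x)^{-1}$ of equal length for which $xw$ or $w\s(x)^{-1}$ has length $l(x)+l(w)$.

Let $\supp(w)$ be the set of letters of a reduced word for $w$, and $\supp_\s(w)$ the smallest $\s$-stable set containing it. For $s\in I$, let $l_s(w)$ count the letters of such a word that are conjugate to $s$, and let $l_{s,\s}$ be the sum of the $l_t$ over the $\s$-orbit of $s$. A class is {\it cuspidal} if it meets no $W_J$ with $J=\s(J)\ne I$.

\subsection{}\label{shift} We need two remarks on words.

(a) {\it If $w\approx w'$, then $w\sim w'$, $\supp_\s(w)=\supp_\s(w')$, and $l_{s,\s}(w)=l_{s,\s}(w')$ for all $s$.}

Indeed, suppose that $sw\s(s)\neq w$ has the same length as $w$. By the exchange condition, exactly one of $sw$ and $w\s(s)$ is shorter than $w$. So the two elements have reduced factorizations $sy$ and $y\s(s)$, in some order.

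(b) {\it If $w=xy$ is terminal and $l(w)=l(x)+l(y)$, then $w\approx y\s(x)$.}

To see this, move the letters of $x$ to the end one at a time, applying $\s$ to each. Every word obtained has $l(w)$ letters, and it is reduced because $w$ is terminal.

\subsection{} Until the end of section 3, $W$ is finite. Let $V$ be the Euclidean space with the simple roots as a basis, all roots having the same length. Then $\s$ acts on $V$ as an isometry preserving the fundamental chamber $C$. The map $w\mapsto w\s$ turns $\s$-conjugacy into conjugacy by $W$ in the coset $W\s\subset O(V)$. Put $p_{w,\s}(q)=\det(q-w\s)$. An isometry is {\it elliptic} if it fixes no nonzero vector.

\begin{thm}\label{main}
Let $\co$ and $\co'$ be $\s$-conjugacy classes of a finite Coxeter group $W$.

{\rm (P1)} If $w\in\co$ is terminal and $\supp_\s(w)=I$, then $\co$ is cuspidal and $w\in\co_{\min}$.

{\rm (P2)} If $\co$ is cuspidal and $w\in\co_{\min}$, then $\co_{\min}=\Cyc_\s(w)$.

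{\rm (P3)} Suppose that $\s$ is transitive on the irreducible factors of $W$. Let $\co,\co'$ be cuspidal, $w\in\co_{\min}$ and $w'\in\co'_{\min}$. Then $\co=\co'$ if and only if $p_{w,\s}=p_{w',\s}$ and $l_{s,\s}(w)=l_{s,\s}(w')$ for all $s\in I$.
\end{thm}

\begin{rmk}
Every pair $(W,\s)$ is a product of pairs as in (P3). So (P3) holds for all $(W,\s)$ if the polynomials are compared on each of these factors.

Comparing only their product is not enough. The cuspidal classes of $B_n$ correspond to the partitions of $n$, whereas $(l_s)_{s\in I}$ takes at most $(n^2+1)^2$ values. For large $n$ there are therefore cuspidal classes $\co_1\ne\co_2$ whose shortest elements have the same $l_s$. The distinct classes $\co_1\times\co_2$ and $\co_2\times\co_1$ of $B_n\times B_n$ then have the same invariants.
\end{rmk}

\section{Moving a segment}

\subsection{} Fix a class $\co$ and an element $g\in\co\s$. For a chamber $A=xC$, define $w_A\in\co$ by $x^{-1}gx=w_A\s$. Every element of $\co$ arises in this way, and
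$$l(w_A)=d(A,gA),$$
where $d$ counts the root hyperplanes separating two chambers. The adjacent chamber $xsC$ gives $sw_A\s(s)$. A vector $v$ is {\it regular} if it lies in an open chamber $A$, and then we put $w_v=w_A$.

The space $V$ is the orthogonal sum of the subspaces
$$V_\theta=\ker(g+g^{-1}-2\cos\theta),\qquad 0\le\theta\le\pi.$$
Put $T=2+g$. This map preserves $V_\theta$ and multiplies all norms there by $|2+e^{i\theta}|$. The factor decreases strictly from $3$ to $1$ as $\theta$ goes from $0$ to $\pi$. In particular $T$ is invertible.

\begin{lem}\label{move}
If $v$ and $Tv$ are regular and $w_v$ is terminal, then $w_v\approx w_{Tv}$.
\end{lem}

After conjugating $g$, we may take $v\in C$. Then $g=w\s$ with $w=w_v$, and $gv\in wC$. Let $Tv\in xC$. A root that is positive on $v$ and on $gv$ is positive on $Tv$. So no root hyperplane separates $xC$ from both $C$ and $wC$, which means that $l(w)=l(x)+l(x^{-1}w)$. By \ref{shift}(b), $w\approx x^{-1}w\s(x)=w_{Tv}$. \qed

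\medskip
For a root $\alpha$, consider the quadratic form
$$F_\alpha(z)=(\alpha,z)^2-(\alpha,gz)(\alpha,g^{-1}z).$$

\begin{lem}\label{wall}
Let $A,A'$ be adjacent chambers separated by $\alpha^\perp$, and let $z\in\bar A\cap\bar A'$. If $g\alpha=-\alpha$ or $F_\alpha(z)>0$, then $w_A\approx w_{A'}$.
\end{lem}

If $g\alpha=-\alpha$, then $g$ commutes with the reflection in $\alpha$, so $w_A=w_{A'}$. If $F_\alpha(z)>0$, then $gz$ and $g^{-1}z$ lie strictly on opposite sides of $\alpha^\perp$, since $(\alpha,z)=0$. Name the chambers so that $gz$ is on the side of $A'$. Then $gA$ is on the side of $A'$ and $g^{-1}A'$ is on the side of $A$. Hence
$$d(A,gA)=d(A',gA)+1=d(g^{-1}A',A)+1=d(g^{-1}A',A'),$$
that is, $l(w_A)=l(w_{A'})$. \qed

\begin{prop}\label{key}
If $g$ is elliptic and $w_A,w_B$ are terminal, then $w_A\approx w_B$.
\end{prop}

Let $\alpha$ be a root with $g\alpha\ne-\alpha$. Take the least $\theta$ for which the component $\beta$ of $\alpha$ in $V_\theta$ is nonzero. Then $0<\theta<\pi$, so $\beta$ and $g\beta$ span a plane $P_\alpha$ that $g$ rotates through $\theta$. Put $r=|2+e^{i\theta}|$ and let $u_\alpha$ be the orthogonal projection of $u\in V$ to $P_\alpha$. The other components of $\alpha$ have larger angles, so for $k=0,\pm1$ and $N\to\infty$,
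$$r^{-N}(\alpha,g^kT^Nu)=|\beta|\,|u_\alpha|\cos(\phi_N+k\theta)+o(1),$$
where $\phi_N$ is the angle from $\beta$ to $T^Nu_\alpha$. Since
$$\cos^2\phi-\cos(\phi+\theta)\cos(\phi-\theta)=\sin^2\theta,$$
we obtain, uniformly for $u$ in a bounded set,
\begin{equation*}\tag{a}
r^{-2N}F_\alpha(T^Nu)\longrightarrow|\beta|^2\,|u_\alpha|^2\sin^2\theta .
\end{equation*}

Choose $a\in A$ and $b\in B$ such that all $T^Na$ and $T^Nb$ ($N\ge0$) are regular, and such that $[a,b]$ misses every $P_\alpha^\perp$ and every $T^{-N}(H\cap H')$, where $H\ne H'$ are root hyperplanes. The subspaces to be missed have codimension two, so it suffices to choose first $a$ and then $b$ outside countably many hyperplanes.

The limit in (a) has a positive minimum on $[a,b]$. So for large $N$, all the forms $F_\alpha$ with $g\alpha\ne-\alpha$ are positive on the segment $[T^Na,T^Nb]$. This segment crosses the root hyperplanes one at a time. Lemma \ref{move} at the two ends and Lemma \ref{wall} at each crossing give
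$$w_A\approx w_{T^Na}\approx w_{T^Nb}\approx w_B,$$
as required. \qed

\begin{lem}\label{fix}
If $g$ is not elliptic and $w_A$ is terminal, then $\supp_\s(w_A)\ne I$.
\end{lem}

Choose $v\in A$ with all $T^Nv$ regular and with nonzero component $v_0$ in $V_0$. Some chamber $B=xC$ contains infinitely many $T^Nv$. As $3^{-N}T^Nv\to v_0$, the vector $u=x^{-1}v_0$ lies in $\bar C$, and $w_B\s u=u$. Now $u$ and $\s u$ are $W$-conjugate points of $\bar C$, so they are equal. Thus the stabilizer of $u$ is a subgroup $W_J$ with $J=\s(J)\ne I$, and it contains $w_B$. By Lemma \ref{move} and \ref{shift}(a), $\supp_\s(w_A)=\supp_\s(w_B)\subset J$. \qed

\subsection{Proof of (P1) and (P2)} If $y\in W_J$ with $J=\s(J)\ne I$, then $y\s$ fixes the sum of the fundamental weights indexed by $I-J$. So $\co$ is cuspidal if $g$ is elliptic.

Let $w\in\co$ be terminal with $\supp_\s(w)=I$. By Lemma \ref{fix}, $g$ is elliptic, so $\co$ is cuspidal. By Proposition \ref{key}, $w\approx w'$ for every $w'\in\co_{\min}$. This gives (P1). It also gives (P2), because a shortest element of a cuspidal class is terminal and has $\s$-support $I$. \qed

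\section{Characteristic polynomials}

\begin{prop}\label{poly}
Let $W$ be irreducible, and let $g,g'\in W\s$ be elliptic with the same characteristic polynomial $p$. Then $g$ and $g'$ are conjugate under $W$, except possibly when $W$ has type $F_4$, $\s=1$ and $p=(q+1)^2(q^2-q+1)$. In that case there are two classes, and the values of the $l_s$ on their shortest elements distinguish them.
\end{prop}

\subsection{}\label{red} We first deduce (P3). Its ``only if'' part follows from (P2) and \ref{shift}(a).

For the converse, write $W=W_1\times\dots\times W_m$ with $W_{k+1}=\s^k(W_1)$. If $w=xy$, where $x$ is the component of $w$ in $W_k$, then $y\s(x)$ is in the class of $w$ and is no longer than $w$. Making this replacement for $k=2,\dots,m$, we may assume that $w,w'\in W_1$. For $x\in W_1$, the $\s$-conjugate of $w$ by $x\s(x)\cdots\s^{m-1}(x)$ is $xw\s^m(x)^{-1}$. So $w$ and $w'$ are shortest in their $\s^m$-conjugacy classes in $W_1$, and it suffices to show that these classes agree. We have
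$$p_{w,\s}(q)=p_{w,\s^m}(q^m),\qquad l_{s,\s}(w)=l_{s,\s^m}(w)\quad(s\in I\cap W_1),$$
with the right sides computed in $W_1$, and likewise for $w'$. Cuspidal classes are elliptic by Lemma \ref{fix}, so Proposition \ref{poly} applies to $W_1$ and gives (P3).

It remains to prove the proposition.

\medskip
{\bf Classical types, rank two, and $H_3$}

\subsection{}\label{cl} In type $A_n$ we have $W\s=\pm S_{n+1}$, and the characteristic polynomial of a permutation determines its cycle type. The elliptic elements of $W$ itself are the $(n+1)$-cycles.

In type $B_n$ with $n\ge3$, and in type $D_n$ with $\s^2=1$, the element $g$ is a signed permutation whose cycles are all negative. If their lengths are $\lambda_1\ge\lambda_2\ge\cdots$, then $p=\prod(q^{\lambda_i}+1)$. The largest order of a root of $p$ is $2\lambda_1$, so $p$ determines the $\lambda_i$ one after another. Thus $g$ and $g'$ are conjugate in $W(B_n)$. A single cycle of $g$ commutes with $g$ and lies outside $W(D_n)$, so they are also conjugate under $W(D_n)$.

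In rank two, $g$ and $g'$ are equal or inverse rotations, and any reflection conjugates a rotation to its inverse. In type $H_3$, $-g$ and $-g'$ are rotations of the icosahedron through the same angle, hence conjugate.

\medskip
{\bf Types ${}^3D_4$, $F_4$, ${}^2F_4$ and $H_4$}

\subsection{} Identify $V$ with the quaternions so that the roots form the binary tetrahedral, octahedral or icosahedral group $\Gamma$, for $D_4$, $F_4$ or $H_4$ respectively (see \cite{CS}). The commutator subgroup $\Gamma'$ has index $3$, $2$ or $1$. Two elements of $\Gamma$ are conjugate exactly when they have the same real part and the same image in $\Gamma/\Gamma'$. In the first two cases the real parts are as follows:
$$\begin{array}{c|c|c}
&\text{in }\Gamma'&\text{outside }\Gamma'\\ \hline
D_4&0,\ \pm1&\pm1/2\\
F_4&0,\ \pm1/2,\ \pm1&0,\ \pm1/\sqrt2
\end{array}$$

Let $G$ be the group of rotations $[a,b]\colon x\mapsto axb^{-1}$ with $a,b\in\Gamma$, and define $\chi\colon G\to\Gamma/\Gamma'$ by $\chi[a,b]=ab\Gamma'$. The reflection in a root $a$ is $x\mapsto-a\bar xa$, so a product of two reflections has the form $[ab^{-1},a^{-1}b]$ and lies in $\ker\chi$. Since $|\ker\chi|=|\Gamma||\Gamma'|/2=|W|/2$, this kernel is the rotation subgroup $W^+$ of $W$. As $G$ permutes the roots, $G/W^+$ is the group of diagram automorphisms of order $3$, $2$ or $1$, which contains $\s$. Hence the rotations in $W\s$ form one fibre of $\chi$, lying over a generator if $\s\ne1$.

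An elliptic isometry of $V$ is a rotation, so $g=[a,b]$ and $g'=[a',b']$ with $\chi(g)=\chi(g')$. If $\re a=\cos\phi$ and $\re b=\cos\psi$, the rotation angles of $g$ are $\phi\pm\psi$. Therefore
$$p(1)=4(\re a-\re b)^2\neq0,\qquad p(-1)=4(\re a+\re b)^2.$$
Now $[a,b]=[-a,-b]$, and the reflection $x\mapsto-\bar x$ conjugates $[a,b]$ to $[b,a]$. So we may assume that $\re a=\re a'$ and $\re b=\re b'$.

We claim that $(a,b)$ and $(a',b')$ have the same image in $(\Gamma/\Gamma')^2$. Since $\chi(g)=\chi(g')$, it is enough to check one coordinate. For $F_4$, one of the two real parts is nonzero and so determines its coset. For ${}^3D_4$, the real parts show whether $a$ or $b$ lies in $\Gamma'$; if neither does, both have image $\chi(g)^{-1}$, because $\chi(g)\ne1$. The claim follows, and so $g$ and $g'$ are conjugate in $G$.

They are then conjugate under $W^+$, provided that $\chi$ maps the centralizer of $g$ onto $\Gamma/\Gamma'$. This is trivial for $H_4$, and for $\s\ne1$ we can use $g$ itself. For $F_4$, an element of $\Gamma$ with real part other than $\pm1/2$ commutes with an element outside $\Gamma'$: either it lies outside $\Gamma'$, or it is conjugate to $\pm1$ or $i$, which commute with $(1+i)/\sqrt2$. This leaves only $F_4$ with $\s=1$ and $\{\re a,\re b\}=\{\pm1/2\}$, where $p=(q+1)^2(q^2-q+1)$.

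\subsection{} In this last case $-g\in W$ has order $3$ and fixes a plane pointwise, so it lies in a parabolic subgroup of type $A_2$. Thus $g$ is conjugate to $-s_1s_2$ or to $-s_3s_4$.

Take $g=-s_3s_4$. It rotates the plane $P$ spanned by $\alpha_3,\alpha_4$ through $\pi/3$ and acts by $-1$ on $P^\perp$. The roots in $P^\perp$ form a system $A_2$ of conjugates of $\alpha_1$. So $g$ preserves three root hyperplanes and permutes the others in triples. This gives $6$ orbits on the twelve hyperplanes of the kind of $s_1$, and $4$ orbits on the twelve of the kind of $s_4$.

Since $g^3=-1$, for every chamber $A$ each orbit has a member separating $A$ from $gA$. If $\bar A$ contains a generic point of $P$, each orbit has exactly one such member, because a triple cuts $P$ in three lines at angles $\pi/3$. Hence $(l_{s_1},l_{s_4})=(6,4)$ on the shortest conjugates of $g$. By symmetry the value for $-s_1s_2$ is $(4,6)$.

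\medskip
{\bf Types $E_6$, ${}^2E_6$, $E_7$ and $E_8$}

\subsection{}\label{tools} Let $\Lambda$ be the root lattice and $\Phi_d$ the $d$-th cyclotomic polynomial. Recall that for $d>1$ we have $\Phi_d(1)=r$ if $d$ is a power of a prime $r$, and $\Phi_d(1)=1$ otherwise. We use three facts.

(a) {\it If $c\in W$ has a complex eigenvector lying on no root hyperplane, then every element of $W$ with the same characteristic polynomial is conjugate to $c$.} This is part of \cite[Theorem 4.2]{Sp}. It applies to the powers of a Coxeter element. It also applies if the polynomial is a power of one $\Phi_d$, since a root orthogonal to one eigenspace would be orthogonal to its Galois conjugates, and so to $V$.

(b) An elliptic $g\in W$ fixes a subgroup of order $\det(1-g)=p(1)$ in $V/\Lambda$. After conjugation, a given fixed point is represented by a point $y$ of the closed fundamental alcove. Then $g$ lies in the group generated by the linear parts of the reflections in the walls through $y$. As $g$ is elliptic, $y$ is a vertex. If $y\neq0$, then $y=\varpi_i/m_i$, where $\varpi_i$ is a fundamental weight and $m_i$ is the coefficient of $\alpha_i$ in the highest root. The diagram of the group is the extended diagram with the node $i$ removed.

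(c) {\it Suppose that all components of $J\subsetneq I$ have even rank. Then the type of $J$ is one of
$$\varnothing,\ A_2,\ 2A_2,\ A_4,\ A_4+A_2,\ A_6,\ D_4,\ D_4+A_2,\ D_6,\ E_6,$$
and it determines $J$ up to $W$-conjugacy.}

The list is read from the diagram. Each of the last four types occurs at most once, as does $A_4+A_2$ in $E_7$. Subsets of the chain $I-\{2\}$ of the same type are conjugate in the symmetric group that this chain generates. In the other cases, the component of $J$ containing the node $2$ is
$$\{2,4\},\quad\{1,2,3,4\},\quad\{2,4,5,6\}\quad\text{or}\quad\{2,4,5,6,7,8\}.$$
Then $J$ is moved into the chain by the longest element of $\{2,3,4\}$, $\{1,\dots,5\}$, $\{2,\dots,6\}$ or $\{2,\dots,8\}$ respectively. (For $J=\{1,2,3,4,6,7\}$ in $E_8$, first apply the longest element of $\{6,7,8\}$.)

\subsection{}\label{nominus} Suppose that $p(-1)\ne0$. Then the rank is even, and we are free to replace $g,g'$ by $-g,-g'$. Since $W\s=\pm W$, we may assume that $g,g'\in W$. Note that $g$ lies in no reflection subgroup with a factor $A_1$, since it has no eigenvalue $\pm1$.

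{\it Type $E_6$.} The three classes of weights form a subgroup of $V/\Lambda$ fixed by $g$. If there is another fixed point, then \ref{tools}(b) puts $g$ in a subgroup of type $A_5+A_1$ or $3A_2$. The first is excluded, so $p=\Phi_3^3$. Otherwise $p(1)=3$, and $p$ is $\Phi_9$, $\Phi_3\Phi_{12}$, $\Phi_3\Phi_6^2$ or $\Phi_3\Phi_{10}$.

In the last case, the identity $q^2=\Phi_{10}-(q-1)^2\Phi_3$ would make $\Lambda$ the orthogonal sum of $\Phi_{10}(g)\Lambda$ and $\Phi_3(g)\Lambda$. Each root, being a shortest vector, would lie in one summand, contradicting irreducibility. Thus
\begin{equation*}\tag{a}
p\in\{\Phi_3^3,\ \Phi_9,\ \Phi_3\Phi_{12},\ \Phi_3\Phi_6^2\}.
\end{equation*}
The last two are the polynomials of a Coxeter element and of its square. So \ref{tools}(a) covers all four.

{\it Type $E_8$.} If $p(1)=p(-1)=1$, each factor $\Phi_d$ of $p$ has $d\in\{12,15,20,24,30\}$. By degrees, $p$ is a power of one $\Phi_d$, and \ref{tools}(a) applies.

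Otherwise we may assume that a prime $r$ divides $p(1)$, so that $g$ and $g'$ each fix a point of order $r$ in $V/\Lambda$. The $\varpi_i$ form a basis of $\Lambda$, so $\varpi_i/m_i$ has order $m_i$. By \ref{tools}(b), $r\le5$ and each of $g,g'$ is conjugate into the subgroup
$$D_8\text{ or }E_7+A_1\ \ (r=2),\qquad A_8\text{ or }E_6+A_2\ \ (r=3),\qquad 2A_4\ \ (r=5).$$

The subgroup $E_7+A_1$ is excluded. We can also dispense with $A_8$. In its coordinates $e_1,\dots,e_9$, with $\sum e_i=0$, the roots of $E_8$ are the $e_i-e_j$ and the $\pm(e_i+e_j+e_k)$ with distinct indices. The cycle $(1\,2\cdots9)$ permutes cyclically the three roots $e_j+e_{j+3}+e_{j+6}$, whose sum is zero. It is therefore a rotation in the Weyl group of this $A_2$, times an element fixing the plane of this $A_2$ pointwise. By \ref{tools}(c), that plane is conjugate to the plane of the second factor of $E_6+A_2$, whose pointwise stabilizer is $W(E_6)$.

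So $g$ and $g'$ can be placed in the same subgroup $D_8$, $E_6+A_2$ or $2A_4$. There they are conjugate by \ref{cl} and the case of $E_6$.

\subsection{} Suppose finally that $p(-1)=0$. The element $h=-g$ lies in $W\tau$ for a diagram automorphism $\tau$. It has the eigenvalue $1$ but not $-1$. Conjugate it to $w\tau$ with $w$ of minimal length, and put $J=\supp_\tau(w)$. By Lemma \ref{fix} for $W_J$, $h$ is elliptic on the span $V_J$ of the simple roots in $J$. So $J\ne I$, and every $h$-stable subspace of $V_J$ has even dimension. On $V/V_J$ the element $h$ acts as $\tau$. Since $\tau^2=1$ and $-1$ is not an eigenvalue, $\tau$ fixes each node outside $J$. The same discussion applies to $h'=-g'$.

If $\tau\ne1$, these conditions force $J=\{1,3,5,6\}$ in $E_6$, with $\tau$ exchanging the two factors $A_2$. By the argument of \ref{red} and the case of $A_2$, the coset $W_J\tau$ has only one class that is elliptic on $V_J$. So $h$ and $h'$ are conjugate.

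If $\tau=1$, then $J$ is as in \ref{tools}(c). On a component $A_k$, $h$ is a $(k+1)$-cycle. On a component $D_k$, it has an even number of cycles, all negative and of even length, so their lengths are $(2,2)$ or $(4,2)$. For the first nine types in \ref{tools}(c), the polynomial of $h$ on $V_J$ is therefore
$$1,\ \ \Phi_3,\ \ \Phi_3^2,\ \ \Phi_5,\ \ \Phi_5\Phi_3,\ \ \Phi_7,\ \ \Phi_4^2,\ \ \Phi_4^2\Phi_3,\ \ \Phi_8\Phi_4,$$
and for $E_6$ it is one of those in \ref{nominus}(a). These thirteen polynomials are distinct. So $p$ determines $J$ up to conjugacy, and then it determines the class of $h$ in $W_J$ by \ref{cl} and \ref{nominus}.

This completes the proof of Proposition \ref{poly} and of Theorem \ref{main}. \qed

\section{Arbitrary classes and double cosets}

\begin{cor}\label{all}
In a $\s$-conjugacy class $\co$ of a finite Coxeter group, the terminal elements have minimal length and are strongly conjugate to one another.
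\end{cor}

\begin{rmk}
This is the theorem of \cite{GP1} and \cite{GKP}. The deduction is the usual one, as in \cite[3.2.9]{GP2} and \cite[Theorem 7.6]{He}.
\end{rmk}

Let $w\in\co$ be terminal, $v\in\co_{\min}$ and $J=\supp_\s(w)$. By (P1), $w$ is shortest in a cuspidal class of $W_J$. Write $v=xw'\s(x)^{-1}$, with $w'$ in that class and $x$ shortest in $xW_J$. Then
$$l(v)\ge l(xw')-l(x)=l(w')\ge l(w)\ge l(v).$$
So equality holds throughout, $w'\sim v$, and $w\approx w'$ by (P2). \qed

\subsection{}\label{part} Now let $W$ be possibly infinite. Let $\delta\colon W_J\to W_{J'}$ be an isomorphism with $\delta(J)=J'$, and let $W_J$ act on $W$ by $a\cdot w=aw\delta(a)^{-1}$. Define $\to$, $\approx$, $\sim$ and terminal elements as in \ref{defs}, using only conjugators in $W_J$. As before, $\approx$ implies $\sim$, and \ref{shift}(b) holds for $x\in W_J$.

Let $\bar w$ be the shortest element of $W_Jw$, and let ${}^JW$ be the set of these elements. For $x\in{}^JW$, let $K(x)$ be the largest $K\subset J$ with $x\delta(K)x^{-1}=K$. By Deodhar's lemma \cite[2.1.2]{GP2}, for $x\in{}^JW$ and $s\in I$ either $xs\in{}^JW$ or $xsx^{-1}\in J$. Applying this along a reduced word for $y$ gives:

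(a) {\it If $x\in{}^JW$ and $l(xy)=l(x)+l(y)$, then $l(\overline{xy})\ge l(x)$. If equality holds, then $xy=ux$ with $u\in W_J$ and $\supp(u)=x\supp(y)x^{-1}$.}

\begin{prop}\label{orb}
{\rm (1)} If $w$ is terminal, then $w\approx ux$ for some $x\in{}^JW$ and $u\in W_{K(x)}$.

{\rm (2)} If $a\cdot(ux)=u'x'$ for two elements of this form and $a\in W_J$, then $x=x'$ and $a\in W_{K(x)}$.
\end{prop}

\begin{rmk}
This is due to He \cite[sections 1--3]{He}, who derives it from B\'edard's sequences.
\end{rmk}

(1) Choose $u_0x\approx w$, with $u_0\in W_J$ and $x\in{}^JW$, so that $l(x)$ is as large as possible. By \ref{shift}(b), $w\approx x\delta(u_0)$. By \ref{part}(a) and maximality, $x\delta(u_0)=u_1x$ with $\supp(u_1)=x\delta(\supp u_0)x^{-1}\subset J$. Repeat to obtain $u_2,u_3,\dots$. The finite set $K=\bigcup_k\supp(u_k)$ satisfies $x\delta(K)x^{-1}\subset K$. So equality holds, and $K\subset K(x)$.

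(2) By symmetry assume that $l(x')\le l(x)$. The double coset $D=W_{K(x')}aW_{K(x)}$ satisfies $Dx=x'\delta(D)$. Let $b$ be its unique shortest element, and write $x'\delta(b)=b'x$ with $b'\in D$. Then $l(b')+l(x)\le l(x')+l(b)$. This forces $b'=b$ and $l(x')=l(x)$, and the product $x'\delta(b)$ is reduced. By \ref{part}(a), $x'=x$ and $\supp(b)=x\delta(\supp b)x^{-1}$. Hence $b\in W_{K(x)}$ and $D=W_{K(x)}$. \qed

\begin{cor}\label{partial}
Suppose that a $W_J$-orbit meets $W_{K(x)}x$, where $x\in{}^JW$ and $W_{K(x)}$ is finite. Then every $w$ in the orbit satisfies $w\to w'$ for some shortest element $w'$ of the orbit, and any two shortest elements are strongly conjugate.
\end{cor}

Put $\s(u)=x\delta(u)x^{-1}$ for $u\in W_{K(x)}$. The map $u\mapsto ux$ takes $\s$-conjugation to the action of $W_{K(x)}$, and it adds $l(x)$ to all lengths. By Proposition \ref{orb}, any two terminal elements of the orbit are related by $\approx$ to elements $ux$ and $u'x$, where $u$ and $u'$ are terminal and $\s$-conjugate in $W_{K(x)}$. Corollary \ref{all} gives $u\sim u'$, hence $ux\sim u'x$. So all terminal elements of the orbit are strongly conjugate, and in particular they are all shortest. \qed

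\subsection{} Finally, consider the double cosets $W_{c'}\backslash(W_1\times W_2)/W_c$ of \cite{He}. Here $W_c$ and $W_{c'}$ are the graphs of isomorphisms $\gamma\colon W_{J_1}\to W_{J_2}$ and $\gamma'\colon W_{J'_1}\to W_{J'_2}$ that preserve simple reflections. Take
$$W=W_1\times W_2,\qquad J=J'_1\sqcup J_2,\qquad\delta(y,z)=(\gamma^{-1}(z),\gamma'(y)).$$
The map $(w_1,w_2)\mapsto(w_1,w_2^{-1})$ preserves length and sends double cosets to $W_J$-orbits. It sends the relations $\to_{c,c'}$ and $\sim_{c,c'}$ of \cite[3.3]{He} to $\to$ and $\sim$. For $x=(w_1,w_2^{-1})\in{}^JW$, the group $W_{K(x)}$ is a product of two copies of the group denoted there by $W_{I(w_1,w_2,c,c')}$. Thus Corollary \ref{partial} gives the theorem on minimal length elements in double cosets, \cite[Corollary 3.5]{He}.

\end{document}
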